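\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\K{{\bf K}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cR{{\cal R}}
\def\cC{{\cal C}}
\def\one{{\bf 1}}
\def\ee{\epsilon}
\def\Cp{{\rm Cap}}
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\large\bf MARTIN CAPACITY FOR SEVERAL MARKOV CHAINS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{3ex}
\begin{center}{\bf Abstract}\end{center}
We show that the probability that $k$ independent transient Markov chains
jointly hit a set $\Lambda$ lies between $2^{-k}$ and
$1.279\binom{2k-2}{k-1}$ times the capacity of $\Lambda$ in the product of
their symmetrized Martin kernels. The first constant is optimal, and the second
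is optimal up to the factor $1.279$. If one of the Martin kernels is symmetric,
we determine both optimal constants for every $k$. As applications, we reduce
the constant $64$ in the converse second moment inequality of Lyons, Peres and
Schramm to $10.23$, and find the sharp form of Lyons' percolation theorem for a
product of $k$ trees.

\section{Introduction}

Benjamini, Pemantle and Peres (1995) proved that a transient Markov chain hits
a set with probability between one half of its Martin capacity and the full
Martin capacity. They showed that both constants are sharp, and noted that
their method gives no upper bound for the intersection of two chains. Our main
result, Theorem~\ref{main}, extends their estimate to any number of chains.
Its upper constant is within $28\%$ of the best possible, and is exactly the
best possible if one of the chains has a symmetric Martin kernel. Throughout,
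$$C_k=\binom{2k-2}{k-1},\qquad\mbox{and}\qquad
\gamma=1.27846\ldots\ \mbox{ is the root of }\ \gamma=1+e^{-\gamma}.$$
For Brownian motion the estimate reads as follows.

\begin{pr}\label{brown}
Let $B^1,\ldots,B^k$ be independent Brownian motions in $\R^d$, $d\ge3$,
started at the origin, and let $\Lambda\subseteq(\R^d\setminus\{0\})^k$ be
compact. Then
$$2^{-k}\Cp_\K(\Lambda)\le
\P[\exists\,t_1,\ldots,t_k:(B^1(t_1),\ldots,B^k(t_k))\in\Lambda]
\le\gamma C_k\,\Cp_\K(\Lambda),$$
where
$$\K(x,y)=\prod_{i=1}^k\frac{|x_i|^{d-2}+|y_i|^{d-2}}{2\,|x_i-y_i|^{d-2}}
\in(0,\infty]$$
and $1/\Cp_\K(\Lambda)$ is the infimum of $\iint\K\,d\mu\,d\mu$ over
probability measures $\mu$ on $\Lambda$.
\end{pr}

\noindent{\bf Remarks:}\\
1.\ If $\Lambda=\{(x,\ldots,x):x\in A\}$, the event is that all $k$ paths pass
through a common point of $A$.\\
2.\ For two paths the constants are $1/4$ and $2\gamma<2.56$.
\medskip

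That capacity governs the joint hitting of several Markov processes was
discovered by Fitzsimmons and Salisbury (1989). For two chains, Salisbury
(1996) obtained upper and lower bounds with ratio $1024$. Lyons, Peres and
Schramm (2003, Theorem 3.1) reduced the ratio to $64$, which is the best value
we know of, and suspected that this was still not optimal. Their argument,
repeated for $k$ chains, gives the ratio $4^{2k-1}$. We show that the optimal
ratio in their inequality lies between $8$ and $8\gamma<10.23$. For $k$ chains
it lies between $2^kC_k$ and $\gamma2^kC_k$, so its true order is $8^k/\sqrt k$
rather than $16^k$.

From these three papers we take the idea of choosing a point of intersection
and then conditioning one chain at a time. They condition on the past and on
the future in succession. We bound the energy by a product of two factors, each
of which is conditioned in only one time direction for each chain, and estimate
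the factors by rearrangement. To avoid conditioning the first chain at all, we
need a measure that is a stopping distribution both for that chain and for its
time reversal. Theorem~\ref{two} shows that such a measure exists at the price
of a factor $\gamma$ in mass, and that this price is sharp.

Both theorems are proved in Section~2. Section~3 contains two corollaries and
the examples that establish sharpness. In Section~4 we find the best constants
in Lyons' (1992) theorem for a product of trees. Proposition~\ref{brown} is
proved in Section~5, and Section~6 describes what remains open.

\section{Main result}

We begin by fixing notation.

\begin{defn}
For a kernel $F\ge0$ and measures $\mu,\nu$, put
$$\mu F(y)=\int F(x,y)\,d\mu(x),\qquad F\nu(x)=\int F(x,y)\,d\nu(y),\qquad
I_F(\mu,\nu)=\int F\nu\,d\mu .$$
The energy of $\mu$ is $I_F(\mu)=I_F(\mu,\mu)$. The capacity $\Cp_F(\Lambda)$
is the reciprocal of the infimum of $I_F(\mu)$ over probability measures on
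$\Lambda$. For countable $\Lambda$, let $\Cp_F^{(\infty)}(\Lambda)$ be the
infimum of $\Cp_F(\Lambda\setminus\Lambda_0)$ over finite sets $\Lambda_0$.
\end{defn}

Consider a Markov chain $\{X_n:0\le n<\zeta\}$ on a countable set $Y$, with
initial distribution $\pi$ and transition matrix $p$. Both may be defective, so
the lifetime $\zeta$ may be finite or even zero. We call the chain transient if
its Green function $G=\sum_{n\ge0}p^n$ is finite. The expected number of visits
to $y$ is $g(y)=\pi G(y)$, and states with $g(y)=0$ are discarded. The Martin
kernel is
$$K(x,y)=G(x,y)/g(y).$$

Given $k$ independent transient chains $X^1,\ldots,X^k$, we index these objects
by $i$, and write $R_i$ for the set of states visited by $X^i$. Let
$$\cR=R_1\times\cdots\times R_k,\qquad
\K(x,y)=\prod_{i=1}^k\frac{K_i(x_i,y_i)+K_i(y_i,x_i)}{2}.$$

\begin{thm}\label{main}
For any independent transient Markov chains $X^1,\ldots,X^k$ and any
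$\Lambda\subseteq Y_1\times\cdots\times Y_k$,
\begin{equation}\label{gen}
2^{-k}\,\Cp_\K(\Lambda)\le\P[\cR\cap\Lambda\ne\emptyset]
\le\gamma C_k\,\Cp_\K(\Lambda).
\end{equation}
If $K_1$ is symmetric on the projection of $\Lambda$ to $Y_1$, then
\begin{equation}\label{sym}
2^{1-k}\,\Cp_\K(\Lambda)\le\P[\cR\cap\Lambda\ne\emptyset]
\le C_k\,\Cp_\K(\Lambda).
\end{equation}
The same inequalities relate $\P[\cR\cap\Lambda\mbox{ is infinite}]$ to
$\Cp_\K^{(\infty)}(\Lambda)$.

For every $k$, both constants in {\rm(\ref{sym})} and the lower constant in
{\rm(\ref{gen})} are best possible. In particular, the upper constant in
{\rm(\ref{gen})} cannot be taken below $C_k$.
\end{thm}

The factor $\gamma$ comes from the following theorem about one chain. Define
the {\em two-sided capacity} of $\Lambda\subseteq Y$ by
$$\Cp^{\pm}(\Lambda)=\sup\{\mu(\Lambda):\ \mu\mbox{ is a measure on }\Lambda,\
\mu K\le1\mbox{ and }K\mu\le1\mbox{ on }Y\}.$$

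\begin{thm}\label{two}
For any transient Markov chain and any $\Lambda\subseteq Y$,
$$\Cp^{\pm}(\Lambda)\le\P[\exists n:X_n\in\Lambda]\le\gamma\,\Cp^{\pm}(\Lambda).$$
Both constants are best possible.
\end{thm}

\noindent{\bf Remarks:}
\begin{enumerate}
\item Let $\eta_A$ be the (defective) law of the first point of $A$ visited by
a chain. By the strong Markov property,
\begin{equation}\label{entr}
\eta_AK\le1\ \mbox{ on }Y,\qquad\eta_AK=1\ \mbox{ on }A.
\end{equation}
Thus $I_K(\eta_A)=\eta_A(A)$, so for $k=1$ the factor $\gamma$ can be omitted
from (\ref{gen}). That case is the theorem of Benjamini, Pemantle and Peres.
\item The other potential $K\eta_A$ has no universal bound. The content of
Theorem~\ref{two} is that one measure can control both potentials.
\item In (\ref{sym}) nothing is assumed about $X^2,\ldots,X^k$. The kernel
$K_1$ is symmetric, for example, if $X^1$ is a stationary reversible chain
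killed at an independent geometric time.
\end{enumerate}

The assertions about best constants are proved in Section~3. For the
inequalities we need some preparation and three lemmas.

\medskip\noindent{\bf Finite state spaces and time reversal.}
The hitting probability and both capacities of $\Lambda$ are the suprema of
their values on finite subsets, so we may assume that $\Lambda$ is finite. If
we watch a transient chain only while it is in a finite set $S$, we get a
Markov chain on $S$ with the same $G$, $g$ and $K$ there. We may therefore work
with finite state spaces, for which $\E\zeta<\infty$ and $p^n\to0$.

Such a chain, read backwards, is again a Markov chain. Indeed, put
$q(x)=1-\sum_yp(x,y)$ and $\hat p(x,y)=g(y)p(y,x)/g(x)$. Since $g=\pi+gp$, the
matrix $\hat p$ has killing probability $\pi(x)/g(x)$ at $x$. The probability
of the path $x_0,\ldots,x_l$ is
$$\pi(x_0)p(x_0,x_1)\cdots p(x_{l-1},x_l)q(x_l)
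=g(x_l)q(x_l)\,\hat p(x_l,x_{l-1})\cdots\hat p(x_1,x_0)\,
\frac{\pi(x_0)}{g(x_0)}.$$
The reversed chain has the same $g$, and its Green function is
$g(y)G(y,x)/g(x)$. Hence {\em time reversal transposes the Martin kernel}.

\medskip\noindent{\bf Weights.}
Write $\omega=(\omega_1,\ldots,\omega_k)$ for the $k$ paths, and
$X(n)=(X^1_{n_1},\ldots,X^k_{n_k})$. A {\em weight} is a function
$w(\omega,n)\ge0$ that vanishes unless $0\le n_i<\zeta_i$ for all $i$. Its
total mass and its mean measure are
$$|w|=\sum_nw(\omega,n),\qquad
\nu_w(x)=\E\sum_nw(\omega,n)\one_{\{X(n)=x\}}.$$
The time $n_i$ cuts $\omega_i$ into two words, the {\em past}
$(X^i_0,\ldots,X^i_{n_i})$ and the {\em future}
$(X^i_{n_i},\ldots,X^i_{\zeta_i-1})$. We say that $w$ has type $+$ in
coordinate $i$ if it depends on $(\omega_i,n_i)$ only through the past, and
type $-$ if it does so only through the future. For $\ee\in\{+,-\}^k$, type
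$\ee$ means type $\ee_i$ in each coordinate $i$.

Let $\Pi_i^+w$ be the average of $w$ over a new future for the $i$th chain, run
from $X^i_{n_i}$, with the past and the other coordinates held fixed. Thus
$$\Pi_i^+w(\cdot,n)=\E[w(\cdot,n)\mid{\cal F}^i_{n_i}],$$
where ${\cal F}^i_l$ is generated by the $i$th path up to time $l$ together
with the whole of the other paths. Let $\Pi_i^-$ be the same operation for the
reversal of the $i$th chain. The operator $\Pi_i^\pm$ produces a weight of type
$\pm$ in coordinate $i$. It preserves the mean measure, and also any type that
$w$ has in another coordinate.

Finally, let $K_i^+=K_i$, let $K_i^-$ be its transpose, and put
$K^\ee(x,y)=\prod_iK_i^{\ee_i}(x_i,y_i)$. Then $\K=2^{-k}\sum_\ee K^\ee$.

\begin{lem}\label{energy}
If $a$ has type $\ee$ and $b$ has type $-\ee$, then
$I_{K^\ee}(\nu_a,\nu_b)\le\E\big[\,|a|\,|b|\,\big]$.
\end{lem}

\noindent{\sc Proof:} It is enough to prove the identity
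\begin{equation}\label{ident}
I_{K^\ee}(\nu_a,\nu_b)=\E\sum_{m,n}a(\omega,m)\,b(\omega,n)
\prod_{i=1}^k\one_{\{\ee_i(n_i-m_i)\ge0\}}.
\end{equation}
Both sides are countably additive and positively homogeneous in $a$ and in $b$.
So we may assume that each of $a$ and $b$ is a product over $i$ of the
indicator of one specified past or future. By independence both sides then
factor, which leaves the case $k=1$. By time reversal we may take $\ee=+$.

Let $a$ indicate that the past is a given word ending at $x$, and let $\alpha$
be the probability that the path begins with this word. Let $b$ indicate that
the future is a given word starting at $y$, and let $\beta$ be the probability
that this word is the entire path of the chain started at $y$. Then
$\nu_a=\alpha\delta_x$ and $\nu_b=g(y)\beta\delta_y$. By the Markov property,
both sides of (\ref{ident}) equal $\alpha\,G(x,y)\,\beta$. \qed

The next lemma is an iterated, dual form of the Hardy--Littlewood bound for the
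maximum of a martingale (see Blackwell and Dubins (1963)).

\begin{lem}\label{proj}
Suppose that $|w|\le1$ and $\E|w|=m>0$. If $a$ is obtained from $w$ by applying
$j$ of the operators $\Pi_i^\pm$, then $\E|a|^2\le\binom{2j}{j}m$.
\end{lem}

\noindent{\sc Proof:} For $t>0$ let
$$\phi_j(t)=\frac{\log^j(m/t)}{j!}\one_{\{t<m\}},\qquad
\Phi_j(t)=\int_0^t\phi_j(u)\,du.$$
For $j\ge1$ we have $\phi_j(t)=\int_0^1\phi_{j-1}(t/s)\,s^{-1}ds$, and hence
$\Phi_j(t)=\int_0^1\Phi_{j-1}(t/s)\,ds$. We claim that for every event $H$,
\begin{equation}\label{rearr}
\E\big[\,|a|\,\one_H\big]\le\Phi_j(\P[H]).
\end{equation}
This holds for $j=0$, since $\Phi_0(t)=\min(t,m)$. For the induction step we
may assume, reversing the $i$th chain if necessary, that $a=\Pi_i^+a'$, where
$a'$ satisfies (\ref{rearr}) with $j-1$ in place of $j$. Put $t=\P[H]$,
$M_l=\P[H\mid{\cal F}^i_l]$ and $M^*=\sup_lM_l$. Doob's inequality gives
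$\P[M^*>s]\le t/s$. Therefore
\begin{align*}
\E\big[\,|a|\,\one_H\big]&=\E\sum_na'(\omega,n)M_{n_i}
\le\E\big[\,|a'|\,M^*\big]\\
&=\int_0^1\E\big[\,|a'|\,\one_{\{M^*>s\}}\big]\,ds
\le\int_0^1\Phi_{j-1}(t/s)\,ds=\Phi_j(t).
\end{align*}
This proves (\ref{rearr}). Now let $V=\min(|a|,L)$, and let $V^*$ be the
decreasing function on $(0,1)$ with the same distribution as $V$. By
(\ref{rearr}),
$$\E V^2=\int_0^\infty\E[V\one_{\{V>s\}}]\,ds
\le\int_0^\infty\Phi_j(\P[V>s])\,ds
=\int_0^1\phi_jV^*\,dt\le\|\phi_j\|_2\,(\E V^2)^{1/2}.$$
Since $\|\phi_j\|_2^2=m\,(2j)!/(j!)^2$, letting $L\to\infty$ completes the
proof. \qed

The third lemma is the finite case of Rost's (1971) description of stopping
distributions. We include the short proof.

\begin{lem}\label{rost}
Consider one chain on a finite state space. If $\mu K\le1$ everywhere, there is
a weight $r$ of type $+$ with $|r|\le1$ and $\nu_r=\mu$. If $K\mu\le1$
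everywhere, there is such a weight of type $-$.
\end{lem}

\noindent{\sc Proof:} By time reversal it suffices to prove the first
statement. The hypothesis says that $f=g-\mu G\ge0$. From $g=\pi+gp$ and
$\mu G=\mu+\mu Gp$ we get $f+\mu=\pi+fp$. Put $s=\mu/(f+\mu)$, with $0/0=0$,
and
$$r(\omega,n)=s(X_n)\prod_{l<n}(1-s(X_l)).$$
Then $|r|\le1$ and $\nu_r=sz$, where
$z(x)=\E\sum_n\one_{\{X_n=x\}}\prod_{l<n}(1-s(X_l))$. The vector $z$ solves
$z=\pi+((1-s)z)p$, and so does $f+\mu$. The solution is unique because
$p^n\to0$. Hence $z=f+\mu$ and $\nu_r=\mu$. \qed

\noindent{\sc Proof of Theorem \ref{two}:} Let $\Lambda$ be finite. For a
measure $\mu$ on $\Lambda$, the potential $K\mu(x)$ is the expectation of
$\sum_n(\mu/g)(X_n)$ for the chain started at $x$. Stopping at the first visit
to $\Lambda$ shows that $K\mu\le1$ on $\Lambda$ implies $K\mu(x)\le1$ for all
$x$. The same is true of $\mu K$, by reversing the chain watched on
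$\Lambda\cup\{x\}$. We may therefore assume that $Y=\Lambda$, so that the
hitting probability is $\P[\zeta>0]$.

If $\mu K\le1$, Lemma~\ref{rost} gives $\mu(\Lambda)=\E|r|\le\P[\zeta>0]$. This
is the lower bound.

By linear programming duality, $\Cp^\pm(\Lambda)$ is the minimum of
$\sigma_1(\Lambda)+\sigma_2(\Lambda)$ over pairs of measures on $\Lambda$ with
$K\sigma_1+\sigma_2K\ge1$. So we must show that every such pair satisfies
\begin{equation}\label{dual}
\P[\zeta>0]\le\gamma\,(\sigma_1(\Lambda)+\sigma_2(\Lambda)).
\end{equation}
After adding arbitrarily small masses, we may assume that both potentials are
strictly positive. We deduce (\ref{dual}) from an inequality that holds along
each path, using a special function in the manner of Burkholder (1984).

For $0<b<1$ let
$$\theta(b)=1+b\log\frac{1-b}{b},\qquad\mbox{so that}\qquad
\theta'(b)=\log\frac{1-b}{b}-\frac1{1-b}.$$
The derivative decreases strictly from $+\infty$ to $-\infty$, and
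\begin{equation}\label{theta}
\theta(b)-b\,\theta'(b)=\frac1{1-b},\qquad -b\,\theta'(1-b)=\theta(b).
\end{equation}
At the zero $b_*$ of $\theta'$, the number $t=\theta(b_*)=1/(1-b_*)$ satisfies
$e^{-t}=b_*/(1-b_*)=t-1$. Thus $\max\theta=\gamma$ and $b_*=1-1/\gamma$.

For $u,v>0$, let $b(u)$ be the solution of $-u\theta'(b)=\gamma$, and put
$\beta=\min(v,b(u))$. Define
$$\Psi(u,v)=\max_{0<b<1,\ b\le v}\,[\,u\theta(b)+\gamma(b-v)\,]
=u\theta(\beta)+\gamma(\beta-v),$$
$$\psi_1(u,v)=\theta(\beta),\qquad\psi_2(u,v)=-u\theta'(\beta).$$
Then $\psi_1\le\gamma$ and $\psi_2\le\gamma$. For all $u,v,u',v'>0$ we claim
that
\begin{align}
\Psi(u',v)&\ge\Psi(u,v)+\psi_1(u,v)\,(u'-u),\label{s1}\\
\Psi(u,v')&\le\Psi(u,v)-\psi_2(u,v)\,(v'-v),\label{s2}\\
u\,\psi_1(u,v)-\Psi(u,v)&\ge0,\label{s3}\\
v\,\psi_2(u,v)+\Psi(u,v)&\ge1\qquad\mbox{if }u+v\ge1.\label{s4}
\end{align}
For (\ref{s1}), use $b=\beta$ in the maximum that defines $\Psi(u',v)$. The
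function $\Psi(u,\cdot)$ equals $u\theta$ up to $b(u)$ and follows its tangent
line afterwards. It is therefore concave with derivative $-\psi_2$, which gives
(\ref{s2}). The left side of (\ref{s3}) equals $\gamma(v-\beta)$.

For (\ref{s4}), note that either $\beta=v$ or $\psi_2=\gamma$. By
(\ref{theta}), the left side therefore equals
$u\theta(\beta)-u\beta\theta'(\beta)=u/(1-\beta)$, and we need $\beta\ge1-u$.
This is trivial if $u\ge1$. If $u<1$, then $-u\theta'(1-u)=\theta(u)\le\gamma$,
so $b(u)\ge1-u$. Since also $v\ge1-u$, (\ref{s4}) follows.

Now fix a nonempty path $X_0,\ldots,X_l$. Put $u_n=K\sigma_1(X_n)$,
$v_n=\sigma_2K(X_n)$ and $z_n=(u_n,v_n)$, with $u_{l+1}=v_{-1}=0$. Let
$$D=\sum_{n=0}^l\big[\psi_1(z_n)(u_n-u_{n+1})+\psi_2(z_n)(v_n-v_{n-1})\big],$$
and let $D=0$ for the empty path. For $0\le n<l$, inequalities (\ref{s1}) and
(\ref{s2}) give
\begin{align*}
\psi_1(z_n)(u_n-u_{n+1})&\ge\Psi(z_n)-\Psi(u_{n+1},v_n),\\
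\psi_2(z_{n+1})(v_{n+1}-v_n)&\ge\Psi(u_{n+1},v_n)-\Psi(z_{n+1}).
\end{align*}
Summing, and using (\ref{s3}) and (\ref{s4}), we find
$$D\ge[v_0\psi_2(z_0)+\Psi(z_0)]+[u_l\psi_1(z_l)-\Psi(z_l)]\ge1.$$
Hence $\E D\ge\P[\zeta>0]$.

On the other hand, $K\sigma_1-pK\sigma_1=\sigma_1/g$. So for any function $f$
on $\Lambda$, the Markov property gives
$\E\sum_{n<\zeta}f(X_n)(u_n-u_{n+1})=\int f\,d\sigma_1$. By time reversal,
$\E\sum_{n<\zeta}f(X_n)(v_n-v_{n-1})=\int f\,d\sigma_2$. As $\psi_1(z_n)$ and
$\psi_2(z_n)$ are functions of $X_n$ bounded above by $\gamma$, we obtain
$\E D\le\gamma(\sigma_1(\Lambda)+\sigma_2(\Lambda))$. This proves (\ref{dual}).
\qed

\noindent{\sc Proof of Theorem \ref{main}:} We may assume that $\Lambda$ is
finite and nonempty, and that $Y_i$ is its $i$th projection. Write
$P=\P[\cR\cap\Lambda\ne\emptyset]>0$. A prime will denote coordinates
$2,\ldots,k$. Consider the random set
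$$A=A(\omega')=\{x\in Y_1:\ (x,X'(n'))\in\Lambda\mbox{ for some }n'\}.$$
For each $\omega'$ and each $x\in A$, fix one such $n'$ and call it
$\tau(x,\omega')$. If $\eta_A$ is the hitting measure of $A$ for the first
chain, then $P=\E\,\eta_A(A)$ by independence.

\smallskip
$(i)$ {\em Upper bounds.} For each possible value of $A$, Theorem~\ref{two}
provides a measure $\mu_A$ on $A$ with $\mu_AK_1\le1$, $K_1\mu_A\le1$ and
$\mu_A(A)\ge\eta_A(A)/\gamma$. If $K_1$ is symmetric, then by (\ref{entr}) we
may take $\mu_A=\eta_A$. Thus $m=\E\,\mu_A(A)$ is at least $P/\gamma$ in
general, and equals $P$ in the symmetric case.

Let $r_A^+$ and $r_A^-$ be the two weights for the first chain that
Lemma~\ref{rost} associates with $\mu_A$. Define
$$w^\pm(\omega,n)=r_A^\pm(\omega_1,n_1)\,
\one_{\{X^1_{n_1}\in A,\ n'=\tau(X^1_{n_1},\,\omega')\}}.$$
Then $|w^\pm|\le1$, and $w^\pm$ has type $\pm$ in the first coordinate.
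Conditioning on $\omega'$ shows that $w^+$ and $w^-$ have the {\em same} mean
measure,
$$\nu=\E\sum_{x\in A}\mu_A(x)\,\delta_{(x,\,X'(\tau(x,\omega')))}.$$
This measure is carried by $\Lambda$ and has mass $m$. For $\ee\in\{+,-\}^k$
let
$$a^\ee=\Pi_2^{\ee_2}\cdots\Pi_k^{\ee_k}\,w^{\ee_1}.$$
This weight has type $\ee$ and mean measure $\nu$. By Lemma~\ref{energy},
Cauchy--Schwarz, and Lemma~\ref{proj} with $j=k-1$,
$$I_{K^\ee}(\nu)\le\E\big[\,|a^\ee|\,|a^{-\ee}|\,\big]\le C_k\,m.$$
Averaging over $\ee$ gives $I_\K(\nu)\le C_km$. Hence
$\Cp_\K(\Lambda)\ge m^2/I_\K(\nu)\ge m/C_k$, which proves both upper bounds.

\smallskip
$(ii)$ {\em Lower bounds.} Here we follow the second moment argument of
Benjamini, Pemantle and Peres. Let $\ell_i(x)$ be the number of visits of $X^i$
to $x$, divided by $g_i(x)$. Then $\E\ell_i(x)=1$, and ordering the two visits
gives
\begin{equation}\label{mom}
\E[\ell_i(x)\ell_i(y)]=K_i(x,y)+K_i(y,x)-\one_{\{x=y\}}/g_i(x).
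\end{equation}
For a probability measure $\mu$ on $\Lambda$, the variable
$Z=\sum_x\mu(x)\prod_i\ell_i(x_i)$ therefore satisfies
\begin{equation}\label{Z}
\E Z=1,\qquad\E Z^2\le2^kI_\K(\mu).
\end{equation}
Since $P\ge\P[Z>0]\ge1/\E Z^2$, the lower bound in (\ref{gen}) follows.

Suppose now that $K_1$ is symmetric. By (\ref{mom}) it is positive definite.
The random measure
$\sigma(x_1)=\sum_{x'}\mu(x_1,x')\prod_{i\ge2}\ell_i(x_i)$ is carried by $A$.
It satisfies $\E\sigma(A)=1$ and $\E I_{K_1}(\sigma)\le2^{k-1}I_\K(\mu)$. By
(\ref{entr}),
$$\sigma(A)=I_{K_1}(\eta_A,\sigma)\le
\big(\eta_A(A)\,I_{K_1}(\sigma)\big)^{1/2}.$$
Taking expectations and applying Cauchy--Schwarz again gives
$1\le2^{k-1}P\,I_\K(\mu)$. This is the lower bound in (\ref{sym}).

\smallskip
$(iii)$ For general $\Lambda$, let finite sets $\Lambda_j$ increase to
$\Lambda$. The events $\{\cR\cap(\Lambda\setminus\Lambda_j)\ne\emptyset\}$
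decrease to the event that $\cR\cap\Lambda$ is infinite, and
$\Cp_\K(\Lambda\setminus\Lambda_j)$ decreases to $\Cp_\K^{(\infty)}(\Lambda)$.
So the inequalities pass to the limit. \qed

\section{Corollaries and examples}

Our first corollary measures how much can be lost in the weighted second moment
method. The chains need not be transient.

\begin{cor}\label{second}
Let $X^1,\ldots,X^k$ be independent Markov chains on countable spaces, and let
$A\subseteq\prod_i(\Z_{\ge0}\times Y_i)$. Write
$W(n)=((n_1,X^1_{n_1}),\ldots,(n_k,X^k_{n_k}))$ and $S_f=\sum_nf(W(n))$. Then
$$\P[\exists n:W(n)\in A]\le\gamma\,2^kC_k\,\sup_f\frac{(\E S_f)^2}{\E S_f^2},$$
where $f$ ranges over finitely supported nonnegative functions vanishing off
$A$, and $0/0=0$. No constant smaller than $2^kC_k$ is valid.
\end{cor}

\noindent{\sc Proof:} The time-space chains $(n,X^i_n)$ are transient. If $\mu$
has finite support, the variable $Z$ in (\ref{Z}) is of the form $S_f$. So the
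supremum is at least $2^{-k}\Cp_\K(A)$, and (\ref{gen}) applies. The last
assertion is proved at the end of Section~4. \qed

For $k=2$ this is Theorem 3.1 of Lyons, Peres and Schramm (2003), with $64$
replaced by $10.23$.

Next we apply (\ref{sym}) to the expected capacity of a random set. Estimates
of a related kind for random walks on $\Z^d$, with unspecified constants, are
in Asselah, Okada, Schapira and Sousi (2023).

\begin{cor}
Let $G_0$ be the Green function of a transient chain that is reversible with
respect to a positive measure $c$, and let $F(x,y)=G_0(x,y)/c(y)$. Let
$X^1,\ldots,X^k$ be arbitrary independent transient chains, and let $A$ be a
finite set of states common to all $k+1$ chains. Put
$J(x,y)=F(x,y)\prod_i\frac12(K_i(x,y)+K_i(y,x))$. Then
$$2^{-k}\,\Cp_J(A)\le\E\,\Cp_F(A\cap R_1\cap\cdots\cap R_k)
\le\binom{2k}{k}\Cp_J(A).$$
\end{cor}

\noindent{\sc Proof:} Let $e$ be the equilibrium measure of $A$ for the
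reversible chain, so that $eF=1$ on $A$. Start that chain from $e/e(A)$. Its
Martin kernel on $A$ is then $e(A)F$, which is symmetric. By (\ref{sym}) for
one chain, it hits any $A'\subseteq A$ with probability $\Cp_F(A')/e(A)$. Now
apply (\ref{sym}) to all $k+1$ chains and the diagonal of $A^{k+1}$, and
multiply by $e(A)$. \qed

We turn to the optimality of the constants.

\medskip\noindent{\bf Example 1:} {\em Deterministic motion.} Consider the
chain that visits $1,2,\ldots,n$ in order and then dies. Its Martin kernel is
$\one_{\{x\le y\}}$, and the uniform measure has energy $(1+1/n)/2$. Take $k$
such chains and let $\Lambda$ be the whole product space. The hitting
probability is $1$, while $\Cp_\K(\Lambda)\ge2^k(1+1/n)^{-k}$. So the lower
constant in (\ref{gen}) is sharp. Taking $n=1$ for the first chain makes $K_1$
symmetric, and shows that the lower constant in (\ref{sym}) is sharp. The chain
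with $n=1$ also gives equality in the lower bound of Theorem~\ref{two}.

\medskip
The extremal sets for the upper bound are bounded by hyperbolas. On
$[1,\infty)^k$ define
$$Q(x,y)=\prod_i\min(x_i,y_i),\qquad\Lambda_N=\{x:x_1\cdots x_k\ge N\}.$$

\begin{lem}\label{hyp}
Let $M=(M_1,\ldots,M_k)$ have i.i.d.\ coordinates in $[1,\infty)$, with
$\P[M_1\ge t]\sim c/t$ as $t\to\infty$ for some $c>0$. Then
$$\liminf_{N\to\infty}\frac{\P[M\in\Lambda_N]}{\Cp_Q(\Lambda_N)}\ge c^k\,C_k.$$
\end{lem}

\noindent{\sc Proof:} Write $L=\log N$ and $\lambda_N=L^{k-1}/((k-1)!\,N)$. Fix
$0<c'<c$, and choose $t_0>\max(1,c)$ so that $\P[M_i\ge t]\ge c'/t$ for
$t\ge t_0$. Then $M_i$ stochastically dominates $t_0\xi_i/U_i$, where the $U_i$
are uniform on $(0,1)$, the $\xi_i$ are Bernoulli with mean $c'/t_0$, and all
are independent. For $u<1$ we have
$\P[U_1\cdots U_k\le u]\ge u\log^{k-1}(1/u)/(k-1)!$. Taking $u=t_0^k/N$, and
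then $c'$ close to $c$, we get
\begin{equation}\label{plow}
\P[M\in\Lambda_N]\ge(c^k-o(1))\,\lambda_N.
\end{equation}

To bound the capacity, write $(0,x]=\prod_i(0,x_i]$. Let $\Delta$ be the union
of these boxes over $x\in[1,\infty)^k$ with $x_1\cdots x_k=N$. For $t\in\Delta$
put
$$s(t)=\log\frac{N}{t_1\cdots t_k},\qquad
h(t)=\frac{s(t)^{k-1}}{(k-1)!\,N\,C_k},$$
and let $h=0$ off $\Delta$. If $t$ is uniform in one of these boxes, then
$s(t)$ is a sum of $k$ independent standard exponentials, and its $(k-1)$st
moment is $(2k-2)!/(k-1)!$. So $h$ has integral $1$ over each of these boxes,
and hence $\int_{(0,x]}h\ge1$ for all $x\in\Lambda_N$. Now
$I_Q(\mu)=\int\mu\{x:t\in(0,x]\}^2\,dt$. Thus every probability measure $\mu$
on $\Lambda_N$ satisfies
$$1\le\int h(t)\,\mu\{x:t\in(0,x]\}\,dt\le\|h\|_2\,I_Q(\mu)^{1/2},$$
and so $\Cp_Q(\Lambda_N)\le\|h\|_2^2$.

Use the coordinates $s,\log t_1,\ldots,\log t_{k-1}$, in which $dt$ has density
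$Ne^{-s}$. If $t$ lies in one of the boxes $(0,x]$ forming $\Delta$, then
$x_i/t_i\le e^s$ for every $i$. So the $k$ numbers $s+\log t_i$ are
nonnegative, and their sum is $L+(k-1)s$. Each section of $\Delta$ at fixed $s$
is therefore contained in a simplex, and
$$\|h\|_2^2\le\frac1{NC_k^2}\int_0^\infty\frac{s^{2k-2}e^{-s}}{((k-1)!)^2}\,
\frac{(L+(k-1)s)^{k-1}}{(k-1)!}\,ds=(1+o(1))\,\frac{\lambda_N}{C_k}.$$
Together with (\ref{plow}), this proves the lemma. \qed

\noindent{\bf Example 2:} {\em Gambler's ruin.} Let each $X^i$ be simple random
walk on $\Z$, started at $1$ and killed on reaching $0$. Then
$G_i(x,y)=2\min(x,y)$, so $K_i(x,y)=\min(x,y)$ is symmetric and $\K=Q$. The
range of $X^i$ is $\{1,\ldots,M_i\}$, where $\P[M_i\ge n]=1/n$. Thus $\cR$
meets $\Lambda_N\cap\Z^k$ exactly when $M\in\Lambda_N$. Since
$\Cp_\K(\Lambda_N\cap\Z^k)\le\Cp_Q(\Lambda_N)$, Lemma~\ref{hyp} with $c=1$
shows that the constant $C_k$ in (\ref{sym}) is sharp.

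\medskip\noindent{\bf Example 3:} {\em The constant $\gamma$.} Let
$b=b_*=1-1/\gamma$, and take equally spaced states
$b=x_0<x_1<\cdots<x_n=1-b$. From $x_j$ with $j<n$, the chain moves to $x_{j+1}$
with probability $x_j/x_{j+1}$ and otherwise dies. It always dies after $x_n$.
The initial distribution is
$$\pi(x_0)=\frac{c}{b(1-b)},\qquad
\pi(x_j)=\frac{c}{x_j}\Big(\frac1{1-x_j}-\frac1{1-x_{j-1}}\Big)\quad(j\ge1),$$
where $c$ makes the total mass $1$. As $n\to\infty$,
$$\frac1c\to\frac1{b(1-b)}+\int_b^{1-b}\frac{dx}{x(1-x)^2}
=\frac2b+2\log\frac{1-b}{b}=\frac{2\gamma}{b}.$$
For $x\le y$ we have $G(x,y)=x/y$. Hence $g(y)=c/(y(1-y))$, and
$K(x,y)=x(1-y)/c$ for $x\le y$. It follows that $K(x,x_n)+K(x_0,x)=b/c$ for
every state $x$. If both potentials of $\mu$ are at most $1$, integrating this
identity gives $\mu(Y)\le2c/b$. So $\Cp^\pm(Y)\le2c/b\to1/\gamma$, although $Y$
is hit with probability $1$. This completes the proofs of Theorems~\ref{main}
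and~\ref{two}.

\section{Percolation on a product of trees}

For percolation on trees the factor $\gamma$ is not needed, and we obtain the
best constants for every $k$.

\medskip\noindent{\bf Notation:} Let $T_1,\ldots,T_k$ be finite rooted trees,
identified with their vertex sets. Keep each edge $e$ with probability
$p_e\in(0,1)$, independently of all others. Let $\cC_i$ be the cluster of the
root in $T_i$, and let $\cC=\cC_1\times\cdots\times\cC_k$. Write $z\le x$ if
$z$ lies on the path from the root to $x$, and $x\wedge y$ for the last common
vertex of the paths to $x$ and to $y$. Define
$$F_i(x,y)=\frac1{\P[x\wedge y\in\cC_i]},\qquad F(x,y)=\prod_iF_i(x_i,y_i).$$
Lyons (1992) proved that
\begin{equation}\label{lyons}
\P[\cC_i\cap A\ne\emptyset]\le2\,\Cp_{F_i}(A)
\end{equation}
when $A$ is the set of leaves; see Marchal (1998) for finer bounds on one tree.
The inequality holds for every $A\subseteq T_i$, as one sees by applying it to
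the subtree whose leaves are the minimal elements of $A$.

\begin{thm}\label{trees}
For every $\Lambda\subseteq T_1\times\cdots\times T_k$,
$$\Cp_F(\Lambda)\le\P[\cC\cap\Lambda\ne\emptyset]
\le2^k\binom{2k-2}{k-1}\Cp_F(\Lambda).$$
Both constants are best possible for every $k$.
\end{thm}

\noindent{\sc Proof:} For a probability measure $\mu$ on $\Lambda$, the
variable
\begin{equation}\label{count}
\sum_x\mu(x)\,\one_{\{x\in\cC\}}\big/\P[x\in\cC]
\end{equation}
has mean $1$ and second moment $I_F(\mu)$. This gives the lower bound, which is
an equality when $\Lambda$ is a single point.

For the upper bound we use Lyons' electrical network. Let $r(z)=1$ if $z$ is
the root of $T_i$. Otherwise let $r(z)=F_i(z,z)-F_i(z^*,z^*)>0$, where $z^*$ is
the parent of $z$. Then
\begin{equation}\label{res}
F_i(x,y)=\sum_{z\le x\wedge y}r(z).
\end{equation}
Give the root a new parent $o$, and assign resistance $r(z)$ to the edge from
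each $z\in T_i$ to its parent. Let $X^i$ be the random walk on this network,
started at the root and killed at $o$. If $c(y)$ is the total conductance at
$y$, then $G_i(x,y)/c(y)$ is the voltage at $x$ when a unit current flows from
$y$ to the grounded vertex $o$. By (\ref{res}) this voltage is $F_i(x,y)$. It
equals $1$ when $x$ is the root, so $g_i=c$ and $K_i=F_i$.

This kernel is symmetric, so (\ref{sym}) for one chain gives
$\P[R_i\cap A\ne\emptyset]=\Cp_{F_i}(A)$. By (\ref{lyons}), $\cC_i$ is at most
twice as likely as $R_i$ to meet any given set. Take the walks independent of
each other and of the percolation. Replace the clusters by the ranges one at a
time, conditioning each time on the other $k-1$ sets. Then (\ref{sym}) yields
$$\P[\cC\cap\Lambda\ne\emptyset]\le2^k\,\P[\cR\cap\Lambda\ne\emptyset]
\le2^kC_k\,\Cp_F(\Lambda).$$

To see that this is sharp, let each $T_i$ be the binary tree of depth $2N$,
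with $p_e=1/2$. Write $|x|$ for the depth of a vertex $x$, and let
$$\Lambda=\{x:\ (1+|x_1|/2,\ldots,1+|x_k|/2)\in\Lambda_N\}.$$
By (\ref{res}),
$$I_F(\mu)=\sum_z\Big(\prod_ir(z_i)\Big)\,\mu\{x:z_i\le x_i\mbox{ for all }i\}^2.$$
In each tree there are $2^n$ vertices of depth $n\ge1$, each with $r=2^{n-1}$.
Applying Cauchy--Schwarz to the terms with a given vector of depths gives
$$I_F(\mu)\ge\iint\prod_i\Big(1+\frac{\min(|x_i|,|y_i|)}2\Big)\,d\mu(x)\,d\mu(y).$$
Hence $\Cp_F(\Lambda)\le\Cp_Q(\Lambda_N)$.

Extend the percolation to the infinite binary trees. Let $H_i$ be the height of
the $i$th cluster, and put $M_i=1+H_i/2$. Then $\cC$ meets $\Lambda$ exactly
when $M\in\Lambda_N$; the truncation is harmless because one coordinate of
depth $2N$ already puts a point in $\Lambda$. Each cluster is a critical
Galton--Watson tree with offspring variance $1/2$, so $\P[H_i\ge n]\sim4/n$ by
Kolmogorov's estimate (see Athreya and Ney (1972)). Thus
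$\P[M_i\ge t]\sim2/t$, and Lemma~\ref{hyp} applies with $c=2$. \qed

\noindent{\sc Proof of the last assertion of Corollary \ref{second}:} We use a
variant of the hidden Markov chain that Benjamini, Pemantle and Peres found in
tree percolation. List the vertices of $T_i$ in depth-first order as
$v_0,v_1,\ldots$. Let $X^i_n$ record $n$ together with the status of each edge
between the root and $v_n$. The parent of $v_{n+1}$ lies on this path, so
$X^i_{n+1}$ is a function of $X^i_n$ and one new edge. Hence $X^i$ is a Markov
chain. The event $v_n\in\cC_i$ says that $X^i_n$ is in one particular state.

A set $\Lambda\subseteq T_1\times\cdots\times T_k$ therefore corresponds to a
time-space set $A$, for which the variables $S_f$ are the multiples of
(\ref{count}). The supremum in Corollary~\ref{second} is then $\Cp_F(\Lambda)$,
and the assertion follows from the sharpness in Theorem~\ref{trees}. \qed

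\section{Martin capacity and several Brownian motions}

\noindent{\sc Proof of Proposition \ref{brown}:} Denote the probability in
question by $P$. For the upper bound we may assume that $P>0$. Let $U_j$ be the
open $1/j$-neighborhood of $\Lambda$. For large $j$, all $k$ coordinates are
bounded away from the origin on $U_j$. By Donsker's theorem there are
$\delta_j\to0$ such that the product of the ranges of $k$ independent simple
random walks on $\delta_j\Z^d$, started at $0$, meets $U_j$ with probability at
least $P-1/j$. Let $\K_j$ be the kernel of Theorem~\ref{main} for these walks.
That theorem gives probability measures $\mu_j$ on the lattice points of $U_j$
with
$$I_{\K_j}(\mu_j)\le\frac{\gamma C_k}{P-1/j}.$$

The Green function of simple random walk on $\Z^d$ is positive and asymptotic
to a multiple of $|z|^{2-d}$ (see Lawler (1991)). So for each $\rho>0$, the
$i$th factor of $\K_j$ converges to the $i$th factor of $\K$, uniformly over
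pairs of lattice points in $U_j$ with $|x_i-y_i|\ge\rho$. When
$|x_i-y_i|<\rho$, both factors are at least a constant times
$(\rho+\delta_j)^{2-d}$. All the factors are bounded below by a positive
constant. It follows that for each $L<\infty$,
$$\min(\K_j,L)-\min(\K,L)\to0$$
uniformly on the support of $\mu_j\times\mu_j$. The kernel $\min(\K,L)$ is
continuous. Hence any weak limit point $\mu$ of the $\mu_j$ is a probability
measure on $\Lambda$ with $I_{\min(\K,L)}(\mu)\le\gamma C_k/P$. Letting
$L\to\infty$ proves the upper bound.

For the lower bound we adapt the proof of Benjamini, Pemantle and Peres for one
path. Let $\mu$ be a probability measure on $\Lambda$ of finite energy, and let
$\ee>0$ be small. Let $E_i(z)$ be the event that $B^i$ comes within distance
$\ee$ of $z$. Its probability is $(\ee/|z|)^{d-2}$ when $|z|>\ee$. Put
$$Z_\ee=\int\prod_i\frac{\one_{E_i(x_i)}}{\P[E_i(x_i)]}\,d\mu(x),$$
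so that $\E Z_\ee=1$. Applying the strong Markov property at whichever ball is
reached first gives
$$\frac{\P[E_i(y)\cap E_i(z)]}{\P[E_i(y)]\,\P[E_i(z)]}\le
\frac{|y|^{d-2}+|z|^{d-2}}{\max(\ee,\,|y-z|-\ee)^{d-2}}.$$
The maximum is at least $|y-z|/2$, and tends to $|y-z|$ as $\ee\to0$. By
dominated convergence, $\limsup_{\ee\to0}\E Z_\ee^2\le2^kI_\K(\mu)$.

If $Z_\ee>0$, the product of the $k$ ranges comes within distance $\ee\sqrt k$
of $\Lambda$. The ranges are almost surely closed, by transience, and $\Lambda$
is compact. Therefore
$$P\ge\limsup_{\ee\to0}\P[Z_\ee>0]\ge\frac1{2^kI_\K(\mu)}.$$
Taking the supremum over $\mu$ finishes the proof. \qed

\section{Concluding remarks}

\noindent{\bf 1.} For $k\ge2$ we have not found the exact upper constant in
(\ref{gen}) when none of the Martin kernels is symmetric. It lies in
$[C_k,\gamma C_k]$. Example~3 shows that $\gamma$ cannot be removed from
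Theorem~\ref{two}, but it does not show that $\gamma$ is needed in
Theorem~\ref{main}. Is the best constant $C_k$? If so, the best constant in the
inequality of Lyons, Peres and Schramm is exactly $8$. We make no claim of
sharpness for Proposition~\ref{brown}.

\medskip\noindent{\bf 2.} Lyons, Peres and Schramm (2003, Lemma 1.2) consider
two independent transient chains with the same transition probabilities. They
show that one chain meets the loop-erasure of the other with probability at
least $2^{-8}$ times the probability that the two paths meet. In their proof,
$2^8$ is four times the constant $64$. Using Corollary~\ref{second} at that
point replaces $2^{-8}$ by $1/(32\gamma)>1/41$.

\medskip\noindent{\bf 3.} If only the constraint $\mu K\le1$ is imposed in the
definition of $\Cp^\pm$, the supremum is exactly the hitting probability. This
is classical, and follows from (\ref{entr}) and Lemma~\ref{rost}. Capacities
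that constrain both a kernel and its transpose have been used for the
fractional heat equation by Mateu and Prat (2024). Theorem~\ref{two} identifies
the largest possible cost of the second constraint for Markov chains.

\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

Asselah, A., Okada, I., Schapira, B. and Sousi, P. (2023). Branching random
walks and Minkowski sum of random walks. arXiv:2308.12948.

Athreya, K. B. and Ney, P. E. (1972). {\em Branching Processes}. Springer.

Benjamini, I., Pemantle, R. and Peres, Y. (1995). Martin capacity for Markov
chains. {\em Ann. Probab.} {\bf 23}, 1332--1346. arXiv:math/0404054.

Blackwell, D. and Dubins, L. E. (1963). A converse to the dominated convergence
theorem. {\em Illinois J. Math.} {\bf 7}, 508--514.

Burkholder, D. L. (1984). Boundary value problems and sharp inequalities for
martingale transforms. {\em Ann. Probab.} {\bf 12}, 647--702.

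Fitzsimmons, P. J. and Salisbury, T. S. (1989). Capacity and energy for
multiparameter Markov processes. {\em Ann. Inst. H. Poincar\'e Probab.
Statist.} {\bf 25}, 325--350.

Lawler, G. F. (1991). {\em Intersections of Random Walks}. Birkh\"auser.

Lyons, R. (1992). Random walks, capacity and percolation on trees. {\em Ann.
Probab.} {\bf 20}, 2043--2088.

Lyons, R., Peres, Y. and Schramm, O. (2003). Markov chain intersections and the
loop-erased walk. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 39},
779--791. arXiv:math/0107055.

Marchal, P. (1998). The best bounds in a theorem of Russell Lyons.
{\em Electron. Comm. Probab.} {\bf 3}, 91--94.

Mateu, J. and Prat, L. (2024). Removable singularities for solutions of the
fractional heat equation in time varying domains. {\em Potential Anal.}
{\bf 60}.

Rost, H. (1971). The stopping distributions of a Markov process. {\em Invent.
Math.} {\bf 14}, 1--16.

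Salisbury, T. S. (1996). Energy, and intersections of Markov chains. In
{\em Random Discrete Structures}, IMA Vol. Math. Appl. {\bf 76}, 213--225.
Springer.

\endgroup
\end{document}
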